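\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}

\title{The B\"acklund transformation for the discrete Demoulin system. A short proof via a Green identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the B\"acklund transformation which Schief and Szereszewski obtained for the discrete Demoulin system. The associated linear system is written as two discrete Moutard equations together with jump conditions across the edges of the lattice. One Green identity for the Moutard equation then yields the constancy of the quadratic constraint, the closed form of the Moutard potentials and the transformation law of the jumps. The invariance of the nonlinear system follows by counting dimensions.
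\end{abstract}

\section{Introduction}

Demoulin surfaces form a classical class of projective minimal surfaces. They are governed by an integrable two-component extension of the Tzitz\'eica equation and admit a B\"acklund transformation of Moutard type \cite{RogersSchief}. Their discrete counterparts were defined geometrically by McCarthy and Schief \cite{McCarthySchief}. Schief and Szereszewski \cite{SS} derived the difference equations which govern these discrete surfaces, and showed that they reduce to the discrete Tzitz\'eica system of affine differential geometry \cite{Schief,BobenkoSchief}. The integrability of discrete Demoulin surfaces rests on the concluding theorem of their paper \cite[Theorem 7.1]{SS}, which provides an explicit B\"acklund transformation. That theorem is our subject.

The argument in \cite{SS} starts from the discrete Moutard transformation of Nimmo and Schief \cite{NimmoSchief}, which preserves two of the six equations of the linear system. Three further facts are then needed: certain explicit bilinear expressions are Moutard potentials, the other four equations are preserved, and a certain quadratic expression is constant. These are left in \cite{SS} to direct verification, and we know of no other proof. In the continuous setting, transformations of this kind have been explained by loop group dressing \cite{BurstallJeromin,Wang}, which will not be needed here.

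We begin by observing that the four equations in question prescribe the jump, across an edge, of a quantity attached to the quadrilaterals of the lattice. In this form, the four equations are images of one another under two evident symmetries. We then derive a Green identity for a single discrete Moutard equation, and deduce from it how jumps behave under an arbitrary Moutard transformation. After that, the three facts above are obtained by substitution. No transformed coefficient has to be inserted into the nonlinear equations.

The transformation itself, and the idea of obtaining it from two Moutard transformations with specially chosen potentials, are due to \cite{SS}, which follows the classical case \cite{RogersSchief}. The use of a Green identity to sum a bilinear potential is a standard device in the theory of Darboux transformations. Our contribution is the jump formulation and the proof built on it. No result is quoted without proof.

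\section{The discrete Demoulin system}

All functions are defined on $\Z^2$. Subscripts $1,2$ denote unit shifts of $n_1,n_2$, and $\Delta_if=f_i-f$. Thus, for example, $\Delta_2f_1=f_{12}-f_1$. The {\em discrete Demoulin system} of \cite{SS} is
\begin{equation}\label{dem}
\begin{aligned}
 H_{12}&=-\frac{K(H-1)(K_2-1)}{K[H(H_1-1)(H_2-1)-(H-1)](K_2-1)-AQH_1K_2(H_2-1)},\\
 K_{12}&=-\frac{H(K-1)(H_1-1)}{H[K(K_1-1)(K_2-1)-(K-1)](H_1-1)-AQH_1K_2(K_1-1)},\\
 A_2&=\frac{H_1}{K}A,\qquad Q_1=\frac{K_2}{H}Q,
\end{aligned}
\end{equation}
supplemented by
\begin{equation}\label{BP}
 B=\frac{(H_2-1)(K-1)K_2}{(H-1)(K_2-1)H_2}Q,\qquad
 P=\frac{(H-1)(K_1-1)H_1}{(H_1-1)(K-1)K_1}A.
\end{equation}
The associated linear system with parameter $\lambda\neq0$ reads
\begin{equation}\label{lin}
\begin{aligned}
 \Delta_1\vp_1&=\frac{H_1-1}{H_1(H-1)}\Delta_1\vp+\frac{\lambda A}{K-1}\Delta_2\psi_1,&
 \Delta_1\psi_1&=\frac{K_1-1}{K_1(K-1)}\Delta_1\psi+\frac{\lambda P}{H-1}\Delta_2\vp_1,\\
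 \Delta_2\vp_2&=\frac{H_2-1}{H_2(H-1)}\Delta_2\vp+\frac{B}{\lambda(K-1)}\Delta_1\psi_2,&
 \Delta_2\psi_2&=\frac{K_2-1}{K_2(K-1)}\Delta_2\psi+\frac{Q}{\lambda(H-1)}\Delta_1\vp_2,\\
 \vp_{12}+\vp&=H(\vp_1+\vp_2),&
 \psi_{12}+\psi&=K(\psi_1+\psi_2).
\end{aligned}
\end{equation}
For these equations to be defined, $H$ and $K$ must avoid the values $0$ and $1$, as we assume throughout. In the geometric setting $\vp$ and $\psi$ are vector-valued. Since all formulae below are linear in $(\vp,\psi)$, it suffices to consider scalar solutions.

\subsection{A symmetric form. Jump conditions}

We introduce the coefficients
\begin{equation}\label{hk}
 h=\frac{H}{H-1},\qquad k=\frac{K}{K-1},
\end{equation}
which likewise avoid $0$ and $1$. The relations \eqref{BP} say precisely that there are functions $a,b$ with
\begin{equation}\label{ab}
 a=h_1(k-1)A=k_1(h-1)P,\qquad b=h_2(k-1)B=k_2(h-1)Q.
\end{equation}
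We also set
\[
 D\vp=\vp+h\Delta_1\vp,\qquad \bar D\vp=\vp+h\Delta_2\vp,
\]
and define $D\psi$ and $\bar D\psi$ in the same way with $k$ in place of $h$. The Moutard equation for $\vp$ in the last row of \eqref{lin} is the second equality in
\begin{equation}\label{D}
 D\vp=h\vp_1-(h-1)\vp=(h-1)\vp_{12}-h\vp_2.
\end{equation}
Thus $D\vp$ belongs to a quadrilateral and may be read off from either its lower or its upper edge. Its jump from one quadrilateral to the next is
\begin{equation}\label{jump}
 \Delta_1D\vp=h_1\Delta_1\vp_1-(h-1)\Delta_1\vp=(h_1-1)\Delta_1\vp_{12}-h\Delta_1\vp_2.
\end{equation}
If we multiply the first four equations of \eqref{lin} by $h_1,k_1,h_2,k_2$ respectively, then the linear system becomes
\begin{equation}\label{sym}
\begin{aligned}
 \Delta_1D\vp&=\lambda a\,\Delta_2\psi_1,&\quad
 \Delta_2\bar D\vp&=\lambda^{-1}b\,\Delta_1\psi_2,&\quad
 (h-1)(\vp_{12}+\vp)&=h(\vp_1+\vp_2),\\
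 \Delta_1D\psi&=\lambda a\,\Delta_2\vp_1,&
 \Delta_2\bar D\psi&=\lambda^{-1}b\,\Delta_1\vp_2,&
 (k-1)(\psi_{12}+\psi)&=k(\psi_1+\psi_2).
\end{aligned}
\end{equation}
It admits the two symmetries
\[
 \text{(I)}\quad(\vp,h)\leftrightarrow(\psi,k),\qquad\qquad
 \text{(II)}\quad n_1\leftrightarrow n_2,\quad a\leftrightarrow b,\quad\lambda\to\lambda^{-1}.
\]

The nonlinear system simplifies in the same variables. On taking reciprocals, the first equation of \eqref{dem} reads $1-1/H_{12}=(H_1-1)(H_2-1)(h-ab/k)$, while the third is $k(h_1-1)a_2=h_{12}(k_2-1)a$. The other two follow on interchanging $n_1,H,A$ with $n_2,K,Q$. Hence \eqref{dem} is equivalent to
\begin{equation}\label{dem2}
\begin{aligned}
 wh_{12}&=k(h_1-1)(h_2-1),&\qquad wa_2&=(h_2-1)(k_2-1)a,\\
 wk_{12}&=h(k_1-1)(k_2-1),& wb_1&=(h_1-1)(k_1-1)b,
\end{aligned}
\qquad w=hk-ab.
\end{equation}
It is noted that these equations force $w\neq0$.

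\subsection{Compatibility}

We require the compatibility of the linear system in the following form.

\begin{theorem}\label{six}
Let $h,k$ avoid $0,1$, let $a,b$ be arbitrary and fix $\lambda\neq0$. The space of solutions of \eqref{sym} has dimension at most six. Its dimension is six if and only if \eqref{dem2} holds.
\end{theorem}

\begin{proof}
On one quadrilateral, the two Moutard equations leave six values free, namely those of $\vp$ and $\psi$ at any three vertices. The other equations are attached in pairs to the edges. By \eqref{jump}, the pair on an edge determines the data on either adjacent quadrilateral from the data on the other. The dimension is therefore at most six. It equals six if and only if, for each vertex, arbitrary data return to themselves when carried around that vertex.

Consider the vertex $(n_1+1,n_2+1)$. By \eqref{jump} and its images under (I) and (II), the eight equations on the incident edges split into two sets of four, which are interchanged by (I). In terms of $x=\Delta_1\vp_2$ and $y=\Delta_2\psi_1$, one set is
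\[
\begin{aligned}
 (h_1-1)x_1&=hx+\lambda ay,&\qquad h_{12}x_1&=(h_2-1)x+\lambda a_2y_2,\\
 (k_2-1)y_2&=ky+\lambda^{-1}bx,& k_{12}y_2&=(k_1-1)y+\lambda^{-1}b_1x_1.
\end{aligned}
\]
The equations on the left define $x_1,y_2$ in terms of the free data $x,y$. The upper right equation then holds for all $x,y$ if and only if
\[
 \frac{ah_{12}}{h_1-1}=\frac{a_2k}{k_2-1},\qquad
 \frac{hh_{12}}{h_1-1}=h_2-1+\frac{a_2b}{k_2-1},
\]
which is equivalent to the first row of \eqref{dem2}. In the same way, the lower right equation gives the second row. The other set adds nothing, since \eqref{dem2} is invariant under (I).
\end{proof}

\section{The discrete Moutard equation}

In this section, $\theta$ and $\vp$ are any two solutions of the single equation $\vp_{12}+\vp=H(\vp_1+\vp_2)$. The jump conditions play no role.

\subsection{A Green identity}

We attach to each quadrilateral the non-symmetric bilinear form
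\begin{equation}\label{form}
 \la\theta,\vp\ra=\theta\vp-h\,\Delta_1\theta\,\Delta_2\vp.
\end{equation}
The Moutard equation may be written either as $h\Delta_1\Delta_2\vp=\vp_{12}+\vp$ or as $(h-1)\Delta_1\Delta_2\vp=\vp_1+\vp_2$. Since $D\theta=h\theta_1-(h-1)\theta$, it follows that
\[
 (D\theta)\,\Delta_1\Delta_2\vp=\theta_1(\vp_{12}+\vp)-\theta(\vp_1+\vp_2).
\]
Accordingly, the form may be evaluated on either the left or the right edge of the quadrilateral:
\begin{align}
 \la\theta,\vp\ra&=\theta\vp_2-(D\theta)\Delta_2\vp\label{left}\\
 &=\theta_1\vp_{12}-(D\theta)\Delta_2\vp_1-(\theta\vp_1-\theta_1\vp).\label{right}
\end{align}
Subtracting \eqref{right} from \eqref{left} shifted in $n_1$, we obtain the {\em Green identity}
\begin{equation}\label{green}
 \Delta_1\la\theta,\vp\ra=\theta\vp_1-\theta_1\vp-(\Delta_1D\theta)\,\Delta_2\vp_1.
\end{equation}

\subsection{The Moutard transformation of a jump}

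Suppose that $\theta$ and $E=\la\theta,\theta\ra$ vanish nowhere. Let $S$ be a {\em Moutard potential} of $\theta$ and $\vp$, that is,
\begin{equation}\label{pot}
 \Delta_1S=\theta\vp_1-\theta_1\vp,\qquad \Delta_2S=\theta_2\vp-\theta\vp_2,
\end{equation}
and put $\vp'=S/\theta$. The Moutard equation gives $S_{12}-S=H(\theta_2\vp_1-\theta_1\vp_2)$, so that
\[
 \theta S_{12}+\theta_{12}S=H[(\theta_1+\theta_2)S+\theta(\theta_2\vp_1-\theta_1\vp_2)]=H(\theta_2S_1+\theta_1S_2).
\]
This is the known fact \cite{NimmoSchief} that $\vp'$ obeys the Moutard equation with coefficient $H'=H\theta_1\theta_2/(\theta\theta_{12})$. Since $(h-1)\theta\theta_{12}-h\theta_1\theta_2=E$, the corresponding function $h'$ is given by
\begin{equation}\label{hprime}
 h'=-\frac{h\theta_1\theta_2}{E},\qquad h'-1=-\frac{(h-1)\theta\theta_{12}}{E}.
\end{equation}
Let $D'$ be the operator formed with $h'$. The two kinds of difference which occur in the jump conditions transform as follows.

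\begin{theorem}\label{moutard}
If $u$ and $v$ are defined by $Eu=\la\theta,\vp\ra-S$ and $Ev=\la\vp,\theta\ra+S$, then
\begin{align}
 \Delta_2\vp'&=\frac{E}{\theta\theta_2}\,(u\,\Delta_2\theta-\Delta_2\vp),\label{tangent}\\
 \Delta_1D'\vp'&=\frac{\theta_1\theta_{12}}{E}\,(v_1\,\Delta_1D\theta-\Delta_1D\vp).\label{normal}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{left} and \eqref{pot},
\[
\begin{aligned}
 \la\theta,\vp\ra\Delta_2\theta-E\Delta_2\vp&=\theta(\theta_2\vp-\theta\vp_2)=\theta\Delta_2S,\\
 \la\vp,\theta\ra D\theta-ED\vp&=\theta_2(\vp D\theta-\theta D\vp)=-h\theta_2\Delta_1S.
\end{aligned}
\]
Subtraction of $S\Delta_2\theta$ from the first line gives \eqref{tangent}. Addition of $SD\theta=S[(h-1)\theta_{12}-h\theta_2]$ to the second line gives, by \eqref{hprime},
\begin{equation}\label{Dprime}
 vD\theta-D\vp=\frac{(h-1)\theta_{12}S-h\theta_2S_1}{E}=D'\vp'.
\end{equation}
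Now let $Z=v_1\Delta_1D\theta-\Delta_1D\vp$. The Green identity shows that
\[
 \Delta_1(Ev)=-(\Delta_1D\vp)\Delta_2\theta_1,\qquad \Delta_1E=-(\Delta_1D\theta)\Delta_2\theta_1,
\]
whence $E\Delta_1v=\Delta_1(Ev)-v_1\Delta_1E=Z\Delta_2\theta_1$. Taking the difference of \eqref{Dprime}, we find
\[
 \Delta_1D'\vp'=Z+(D\theta)\Delta_1v=\frac{Z}{E}\,[E+(D\theta)\Delta_2\theta_1].
\]
The last bracket equals $\theta_1\theta_{12}$ by \eqref{right} with $\vp=\theta$.
\end{proof}

\section{The B\"acklund transformation}

We now return to the full linear system. Let $(\theta,\eta)$ be a scalar solution of \eqref{lin} with parameter $\mu\neq0$. (In \cite{SS}, these are denoted by $\tilde\vp^\circ,\tilde\psi^\circ$ and $\lambda_\circ$.) The operator $D$ and the form \eqref{form} are understood to be built with $h$ when applied to $\theta,\vp$, and with $k$ when applied to $\eta,\psi$. In this notation, Theorem 7.1 of \cite{SS} takes the following form.

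\begin{theorem}\label{main}
Let $H,K,A,B,P,Q$ obey the discrete Demoulin system \eqref{dem}, \eqref{BP}. Then $\la\theta,\theta\ra-\la\eta,\eta\ra$ is constant, so that the constraint
\begin{equation}\label{constraint}
 \la\theta,\theta\ra=\la\eta,\eta\ra=:E
\end{equation}
is admissible. If it holds and $\theta,\eta,E$ vanish nowhere, then
\begin{equation}\label{BT}
\begin{aligned}
 H'&=\frac{\theta_1\theta_2}{\theta_{12}\theta}H,&\qquad
 A'&=\frac{\theta_1\eta_1}{\theta_{11}\eta}A,&\qquad
 B'&=\frac{\theta_2\eta_2}{\theta_{22}\eta}B,\\
 K'&=\frac{\eta_1\eta_2}{\eta_{12}\eta}K,&
 P'&=\frac{\eta_1\theta_1}{\eta_{11}\theta}P,&
 Q'&=\frac{\eta_2\theta_2}{\eta_{22}\theta}Q
\end{aligned}
\end{equation}
is another solution of \eqref{dem}, \eqref{BP}. For every solution $(\vp,\psi)$ of \eqref{lin} with $\lambda^2\neq\mu^2$, the functions $\vp'=S/\theta$ and $\psi'=T/\eta$, where
\begin{equation}\label{ST}
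\begin{aligned}
 (\lambda^2-\mu^2)S&=\lambda^2\la\theta,\vp\ra+\mu^2\la\vp,\theta\ra-\lambda\mu\big(\la\eta,\psi\ra+\la\psi,\eta\ra\big),\\
 (\lambda^2-\mu^2)T&=\lambda^2\la\eta,\psi\ra+\mu^2\la\psi,\eta\ra-\lambda\mu\big(\la\theta,\vp\ra+\la\vp,\theta\ra\big),
\end{aligned}
\end{equation}
satisfy \eqref{lin} with the primed coefficients and the same $\lambda$.
\end{theorem}

Expansion of the brackets in \eqref{ST} reproduces the expressions for $S$ and $T$ printed in \cite{SS}. The non-vanishing assumptions merely ensure that the primed systems are defined, since $E=0$ is equivalent to $H'=1$.

\begin{proof}
The definition \eqref{ST} is equivalent to the pair
\begin{equation}\label{pair}
 \lambda S+\mu T=\lambda\la\theta,\vp\ra-\mu\la\psi,\eta\ra,\qquad
 \lambda T+\mu S=\lambda\la\eta,\psi\ra-\mu\la\vp,\theta\ra.
\end{equation}
Both symmetries extend to the present data. Under (I), we also interchange $\theta,S,A,B$ with $\eta,T,P,Q$. Under (II), we interchange $A,P$ with $B,Q$ and replace $\mu$ by $\mu^{-1}$. The latter symmetry reverses the order of the arguments in every bracket, so that $S$ and $T$ change sign.

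\medskip\noindent
{\em The constraint and the potentials.} Insertion of the jump conditions \eqref{sym} into the Green identity gives
\[
\begin{aligned}
 \Delta_1\la\theta,\vp\ra&=\theta\vp_1-\theta_1\vp-\mu a\,\Delta_2\eta_1\,\Delta_2\vp_1,\\
 \Delta_1\la\psi,\eta\ra&=\psi\eta_1-\psi_1\eta-\lambda a\,\Delta_2\vp_1\,\Delta_2\eta_1.
\end{aligned}
\]
Hence, for any $\lambda$ and $\mu$,
\begin{equation}\label{cons}
 \Delta_1\big(\lambda\la\theta,\vp\ra-\mu\la\psi,\eta\ra\big)=\lambda(\theta\vp_1-\theta_1\vp)+\mu(\eta\psi_1-\eta_1\psi).
\end{equation}
The choice $(\vp,\psi,\lambda)=(\theta,\eta,\mu)$ shows that $\la\theta,\theta\ra-\la\eta,\eta\ra$ is independent of $n_1$. By (II), it is constant. If $\lambda^2\neq\mu^2$, then comparison of \eqref{pair} with \eqref{cons} and its image under (I) yields
\[
 \Delta_1S=\theta\vp_1-\theta_1\vp,\qquad\Delta_1T=\eta\psi_1-\eta_1\psi.
\]
Application of (II) supplies the second equation of \eqref{pot}. Thus $S$ and $T$ are Moutard potentials, and $\vp',\psi'$ obey the Moutard equations with coefficients $H',K'$.

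\medskip\noindent
{\em The jump conditions.} Let $u,v$ and $\tilde u,\tilde v$ be the functions of Theorem \ref{moutard} for $(\theta,\vp,S)$ and $(\eta,\psi,T)$ respectively. By the constraint \eqref{constraint}, the second equation of \eqref{pair} states that
\[
 \mu v=\lambda\tilde u.
\]
Using in turn \eqref{normal} with \eqref{sym}, this relation, and \eqref{tangent} for $\psi'$, we obtain
\[
 \Delta_1D'\vp'
 =\frac{a\theta_1\theta_{12}}{E}\,(\mu v\,\Delta_2\eta-\lambda\Delta_2\psi)_1
 =\frac{\lambda a\theta_1\theta_{12}}{E}\,(\tilde u\,\Delta_2\eta-\Delta_2\psi)_1
 =\lambda a'\Delta_2\psi'_1,
\]
where
\[
 a'=\frac{\theta_1\theta_{12}\eta_1\eta_{12}}{EE_1}\,a.
\]
This is the first equation of \eqref{sym} for the primed quantities. Moreover, \eqref{hprime} gives
\[
 h'_1(k'-1)=\frac{\theta_{11}\theta_{12}\eta\eta_{12}}{EE_1}\,h_1(k-1),
\]
so that $a'=h_1'(k'-1)A'$. Since $a'$ is invariant under (I), the two symmetries now deliver the other three jump conditions and the other three relations in \eqref{ab}, with $b'$ the image of $a'$ under (II). Therefore \eqref{BP} and \eqref{lin} hold for the primed quantities.

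\medskip\noindent
{\em The nonlinear system.} Fix any $\lambda\neq0$ with $\lambda^2\neq\mu^2$. The linear map $(\vp,\psi)\mapsto(\vp',\psi')$ is injective. Indeed, if $S=T=0$ then \eqref{pot} implies that $\vp=c\theta$ and $\psi=d\eta$ with constants $c,d$. The pair \eqref{pair} then reads $\lambda c=\mu d$, $\lambda d=\mu c$, whence $c=d=0$. By Theorem \ref{six}, the original linear system has six independent solutions, and hence so does the primed system. By the same theorem, the primed coefficients satisfy \eqref{dem2}, that is, \eqref{dem}.
\end{proof}

We close with two observations. Firstly, the transformation is available for every real solution of the discrete Demoulin system and every real $\mu\neq0$. On the six-dimensional space of pairs $(\theta,\eta)$, the constraint \eqref{constraint} defines a quadratic cone of signature $(3,3)$, which is a connected analytic manifold away from its vertex. At a given lattice point, none of $\theta,\eta,E$ vanishes identically on this cone, since we may prescribe $\theta=\theta_1=\theta_2=\eta=\eta_1=\eta_2=1$ there. As the lattice is countable, almost every point of the cone satisfies the hypotheses of Theorem \ref{main}.

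Secondly, in the reduction $H=K$, $\theta=\eta$, $\vp=\psi$, the constraint holds identically and \eqref{pair} collapses to
\[
 (\lambda+\mu)S=\lambda\la\theta,\vp\ra-\mu\la\vp,\theta\ra,\qquad T=S.
\]
The argument above therefore also proves the corresponding transformation for the discrete Tzitz\'eica system of \cite{Schief,BobenkoSchief}.

\end{document}
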